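\documentclass[preprint,aps,prb]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Existence and classification of L\'evy-type diffusion of wave energy in periodic acoustic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy emitted by a monochromatic monopole in a planar periodic array of hard scatterers. Earlier simulations suggested that such media can support anomalous diffusion, with a fractional order obtained by fitting. Here the phenomenon is proved for the full wave equation, and the possible orders are determined. For every rational $\alpha>1$ and every frequency, we construct a lossless periodic medium in which the energy grows linearly in time and spreads over a distance $t^{1/\alpha}$. Its limiting profile has the tail $|x|^{-1-\alpha}$. For $1<\alpha<2$ the transport is superdiffusive, and the profile can be made arbitrarily close to that of the isotropic fractional diffusion equation, with exactly the same tail along a lattice axis. Conversely, no periodic array has such a scaling limit with $\alpha$ irrational or $\alpha<1$. No disorder, noise or ray approximation is used.
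\end{abstract}

\maketitle

\section{Introduction}

L\'evy transport of order $1<\alpha<2$ has two signatures: a width that grows as $t^{1/\alpha}$, and a profile with the heavy tail $|x|^{-1-\alpha}$. Its standard continuum description is the space-fractional diffusion equation \cite{MK}. For waves, this behavior is usually produced by randomness, such as the disorder of a L\'evy glass \cite{BBW} or the noise added to a harmonic chain \cite{JKO}.

Buonocore, Sen and Semperlotti \cite{BSS} proposed that randomness is unnecessary. They simulated a monopole in a square lattice of hard cylinders, fitted the steady intensity with $\alpha$-stable laws, and compared it with the Green's function of a fractional equation. Their evidence is numerical and concerns a finite cluster. The order is a fitted parameter, and the spreading in time is not examined.

The available theory does not establish this proposal. Freely evolving wave packets in a periodic potential are ballistic \cite{AK,Fillman}. Rays in a lattice of cylinders spread as $(t\log t)^{1/2}$, with a Gaussian limit \cite{Bleher,SV}. Stable laws hold for sums over collisions in billiards with cusps \cite{JZ}, but these also concern rays. The closest results for waves concern a source tuned to a point of zero group velocity \cite{ST,AS,OA}. At a stationary point of integer order $r\geq2$ of a dispersion curve, the envelope has width $t^{1/r}$, which is at most diffusive.

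In this study we prove that a fixed periodic medium, driven at a fixed frequency, can show both signatures of L\'evy transport. We also prove that the spreading exponents in $(0,1)$ that occur are exactly the rational ones. To our knowledge both results are new. There is no conflict with the ballistic theorems, because a sustained source selects an ever narrower band of frequencies.

Several tools are borrowed. The planar network synthesis is adapted from Milton and Seppecher \cite{MS}. The thin-duct limit follows Refs.~\onlinecite{KZ,RS}. The use of a topological argument to make approximate spectral data exact goes back to Colin de Verdi\`ere \cite{CdV}. The band structures are related to singular flat bands \cite{RY}. The converse relies on subanalytic integration and preparation \cite{CLR,LR,CM}.

\section{Anomalous diffusion of acoustic energy: overview of the results}

A \emph{crystal} is a connected $\Z^2$-periodic Lipschitz domain $\Omega\subset\R^2$ whose complement consists of bounded hard scatterers, finitely many per cell. The fluid is homogeneous with unit sound speed. In complex notation the acoustic field satisfies
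\begin{equation}\label{wave}
\partial_t^2p-\Delta p=f(x)e^{-i\omega t}\quad\text{in }\Omega,\qquad p=\partial_tp=0\quad\text{at }t=0,
\end{equation}
with Neumann conditions on $\partial\Omega$. A \emph{monopole} is a source $f$ that is constant on a small disc and zero elsewhere.

Let $\Omega_0=\Omega\cap[0,1)^2$. The energy in cell $n\in\Z^2$, the total energy, and the energy distribution at length scale $\ell$ are
\[
E_n(t)=\int_{\Omega_0+n}\!\big(|\partial_tp|^2+|\nabla p|^2\big),\qquad
E=\sum_nE_n,\qquad
\mu[t,\ell]=\sum_n\frac{E_n(t)}{E(t)}\,\delta_{n/\ell}.
\]
Weak convergence of probability measures is written $\Rightarrow$.

\begin{theorem}\label{T1}
Let $\alpha>1$ be rational and $\omega>0$. There are a crystal, a monopole and constants $P,D>0$ such that, as $t\to\infty$,
\begin{equation}\label{limit}
E(t)/t\to P,\qquad \mu[t,(Dt)^{1/\alpha}]\Rightarrow\mu .
\end{equation}
Here $\mu$ is carried by the first coordinate axis, with density
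\begin{equation}\label{explicit}
\varphi^0(x)=\frac1\pi\int_0^\infty\frac{1-\cos\tau}{\tau^{2}}\,\tau^{1/\alpha}e^{-\tau^{1/\alpha}|x|}\,d\tau
\;\sim\;\frac{\alpha\Gamma(1+\alpha)}{2\pi\,|x|^{1+\alpha}}\qquad(|x|\to\infty).
\end{equation}
\end{theorem}

For $1<\alpha<2$, the fractional model of a source with constant power is
\begin{equation}\label{frac}
\partial_te=-D(-\Delta)^{\alpha/2}e+P\delta_0\quad\text{in }\R^2,\qquad e|_{t=0}=0 .
\end{equation}
Divide its solution by $Pt$ and measure lengths in units of $(Dt)^{1/\alpha}$. By Duhamel's formula the result is the law $\mu_\alpha$ of $\Upsilon^{1/\alpha}Z$. Here $\Upsilon$ is uniform on $[0,1]$, and $Z$ is an independent vector with characteristic function $e^{-|q|^\alpha}$. By the classical tail formula for stable densities \cite{Feller}, the first marginal of $\mu_\alpha$ has a density $\varphi_\alpha(x)\sim\beta_\alpha|x|^{-1-\alpha}$, with $\beta_\alpha=\Gamma(1+\alpha)\sin(\pi\alpha/2)/2\pi$.

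\begin{theorem}\label{T2}
Let $\alpha\in(1,2)$ be rational, $\omega>0$ and $\delta>0$. There are a crystal, a monopole and $P,D>0$ for which Eq.~\eqref{limit} holds with $\mu$ within $\delta$ of $\mu_\alpha$ in the bounded-Lipschitz distance. Moreover, the first marginal of $\mu$ has a density $\varphi$ with
\[
\int_\R|\varphi-\varphi_\alpha|<\delta,\qquad \lim_{|x|\to\infty}\frac{\varphi(x)}{\varphi_\alpha(x)}=1 .
\]
\end{theorem}

\begin{theorem}\label{T3}
Take any crystal, any $\omega>0$ and any compactly supported $f\in L^2(\Omega)$. Suppose that $E(t)\to\infty$ and $\mu[t,t^\gamma]\Rightarrow\mu\neq\delta_0$ for some $\gamma>0$. Then $\gamma$ is rational and $\gamma\le1$.
\end{theorem}

The argument has four parts. Section~\ref{S3} realizes a prescribed matrix dispersion law with hard scatterers. Section~\ref{S4} chooses this law and computes the long-time response. Section~\ref{S5} deduces Theorems~\ref{T1} and~\ref{T2}, and Sec.~\ref{S6} proves Theorem~\ref{T3}. We write $\lesssim$ for an inequality up to a constant factor.

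\section{Periodic media with prescribed dispersion}\label{S3}

For $k\in\mathbb B=[-\pi,\pi]^2$ put $\hat p(k,x,t)=\sum_ne^{-ik\cdot n}p(x+n,t)$. Let $\cY(k,t)=(\partial_t\hat p,\nabla\hat p)\in L^2(\Omega_0)^3$. With inner products conjugate-linear in the first entry, Parseval's identity gives
\begin{equation}\label{pars}
\sum_nE_n(t)e^{iq\cdot n}=\frac1{4\pi^2}\int_{\mathbb B}\langle\cY(k+q,t),\cY(k,t)\rangle\,dk .
\end{equation}
Call a matrix function $h(k)$ \emph{reciprocal} if it is Hermitian and $h(-k)=\overline{h(k)}$.

\begin{proposition}\label{P1}
Let $\omega>0$. Let $h$ be a reciprocal $N\times N$ trigonometric polynomial with $h(0)=0$ and $\|h(k)^{-1}\|\lesssim|k|^{-K}$ on $\mathbb B\setminus\{0\}$, where $K$ is a positive integer. There are a crystal, a monopole, a time $t_0>0$ and a neighborhood $\cU$ of $0$ such that, uniformly in $k$ and $t$,
\begin{align}
\cY(k,t)&=e^{-i\omega t}\,1_\cU(k)\,\cW(k)\,a(k,t/t_0)+O(1),\label{red}\\
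a(k,T)&=\int_0^Te^{-isG(k)}M(k)^{-1}e_1\,ds,\qquad G=M^{-1}S .\label{amp}
\end{align}
Here $S=h+O(|k|^{K+1})$, $M=I+O(|k|)$, and $e^{-isG(k)}$ is bounded uniformly in $s$ and $k$. The operator $\cW(k)$ is bounded and continuous in $k$, and $\cW(0)$ is a nonzero multiple of an isometry. The neighborhood $\cU$ may be shrunk at will.
\end{proposition}

The rest of this section proves the proposition.

\subsection{The duct network}

Let $\mathcal P$ be the real vector space of reciprocal matrix polynomials of degree at most $K$ in $(\sin k_1,\sin k_2)$. For $\theta$ in the unit ball of $\mathcal P$, the function $h+\theta$ is the symbol of a real symmetric periodic matrix of finite range. We place its $N$ sites per cell inside the unit square and call them \emph{terminals}. Off-diagonal entries are \emph{bonds}, and diagonal entries are \emph{on-site terms}.

Write each entry as the sum of a positive and a negative term, both affine in $\theta$, and treat the two separately. Every weight then has a fixed sign. By adding pairs of bonds with opposite weights, we make the periodic graph connected. Draw the bonds periodically as polygonal arcs, with finitely many transversal double crossings per cell. Two substitutions remove the crossings.

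\begin{enumerate}
\item Replace a bond of weight $b$ by three consecutive bonds of weights $b,-1,1$. If the end values are $u,u'$, the equations at the two new sites force the values $u'$ and $bu$ there. Eliminating them restores the original bond. By repetition, we arrange that each crossing involves two short bonds of weight $-1$, forming the diagonals of an otherwise empty quadrilateral.

\item Delete these diagonals. Add the four sides, and join the four corners to a new central site, all with weight $1$. Add an on-site term $1$ at all five sites. The central equation gives $u_0=-(u_1+u_2+u_3+u_4)$. The contribution at corner $1$ is then $u_0+u_1+u_2+u_4=-u_3$, as required, and likewise at the other corners. This is a variant of the virtual crossing of Ref.~\onlinecite{MS}.
\end{enumerate}

We now turn the planar graph into ducts. On an edge of width $w$ and length $l$ the field solves $-u''=\omega^2u$. The edge contributes $-wu'(0)$ to the equation at its initial vertex. If $\sin\omega l=\pm1$, this is $\mp w\omega\,u(l)$, which realizes a bond of either sign. A stub with a closed end contributes $-w\omega\tan(\omega l)u(0)$, which realizes an on-site term when $\tan\omega l=\pm1$. The required lengths are obtained by inserting narrow zigzags, whose bends count as vertices. Only the widths depend on $\theta$.

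Finally, attach to each terminal a stub with $\sin\omega l=0$ and $wl/2=\nu$, where $\nu$ is large. These stubs do not change the vertex equations.

For every complex $k$ and all terminal values $a\in\C^N$, there is now a unique continuous $k$-quasiperiodic duct field satisfying the equations at the other vertices. Its vector of contributions at the terminals is $(h+\theta)(k)a$. At $k=0$ its squared norm per cell, $\sum w\int|u|^2$, is the quadratic form of a matrix $\nu I+M_1(\theta)$. The matrix $M_1$ is bounded in $\theta$ and independent of $\nu$.

\subsection{Dispersion analysis}

Replace each edge by a strip of width $\varepsilon w$ and each vertex by a disc of radius $\varepsilon R$. Take $R$ so large that the strips are disjoint outside the discs for small $\varepsilon$. The union is a crystal, with one scatterer in each face of the graph.

Let $H^1_k$ be the space of $k$-quasiperiodic $H^1$ functions, and let $\cA(k)$ be the Neumann operator $-\Delta$ with this form domain. Let $Fe_i$ be the indicator of the $i$th terminal disc divided by its area. Thus $F^*u$ lists the averages of $u$ over the terminal discs. Given $a\in\C^N$, we seek $(u,s)\in H^1_k\times\C^N$ with
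\begin{equation}\label{cell}
F^*u=a,\qquad
\frac1\varepsilon\int_{\Omega_0}\big(\nabla u\cdot\nabla\bar\phi-\omega^2u\bar\phi\big)=\langle F^*\phi,s\rangle
\quad\text{for all }\phi\in H^1_{\bar k}.
\end{equation}

\begin{lemma}\label{L1}
Fix $\nu$. For small $\varepsilon$, Eq.~\eqref{cell} has a unique solution $u=\cE(k)a$, $s=S_\varepsilon(k)a$, analytic in $k$ near $\mathbb B$. As $\varepsilon\to0$, uniformly in $\theta$,
\[
S_\varepsilon\to h+\theta\ \text{ in }C^{K+1}(\mathbb B),\qquad
\varepsilon^{-1}\cE(0)^*\cE(0)\to\nu I+M_1(\theta).
\]
For fixed $\varepsilon$, both left sides depend continuously on $\theta$.
\end{lemma}

The proof is in the Appendix. By Eq.~\eqref{cell}, $S_\varepsilon$ is reciprocal and $(\cA-\omega^2)\cE=\varepsilon FS_\varepsilon$. By uniqueness,
\begin{equation}\label{ker}
\ker(\cA(k)-\omega^2)=\cE(k)\ker S_\varepsilon(k).
\end{equation}

Factor $(\varepsilon\nu)^{-1}\cE(0)^*\cE(0)=LL^{\mathsf T}$, with $L$ real and upper triangular with positive diagonal. Put $S=L^{-1}S_\varepsilon L^{-\mathsf T}$. Taking first $\nu$ large and then $\varepsilon$ small makes $S-h-\theta$ as small as we wish in $C^{K+1}$, uniformly in $\theta$.

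Let $\mathcal J$ send a smooth reciprocal function to the element of $\mathcal P$ with the same Taylor expansion through order $K$. Fix a small $r>0$. We can arrange that $\|S-h-\theta\|_{C^{K+1}}\le r$, and that the continuous map $\theta\mapsto-\mathcal J(S-h-\theta)$ sends the ball $\|\theta\|\le r$ into itself. Brouwer's theorem gives a fixed point. There $\mathcal J(S-h)=0$, and Taylor's theorem gives
\[
\|S(k)-h(k)\|\lesssim r|k|^{K+1}\qquad(k\in\mathbb B),
\]
with a constant independent of $r$. For small $r$, the matrix $S(k)$ is therefore invertible at every $k\neq0$.

We fix this crystal from now on. By Eq.~\eqref{ker}, $\omega^2$ is an eigenvalue of $\cA(k)$ only at $k=0$, where its multiplicity is $N$. Put $\tilde\cE=(\varepsilon\nu)^{-1/2}\cE L^{-\mathsf T}$ and $\tilde F=(\varepsilon\nu)^{1/2}FL$. Then $\tilde\cE(0)$ is an isometry onto that eigenspace, and
\begin{equation}\label{norm}
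\tilde F^*\tilde\cE=I,\qquad(\cA-\omega^2)\tilde\cE=\nu^{-1}\tilde FS .
\end{equation}
Since $L$ is upper triangular, $f=\tilde Fe_1$ is a monopole on the first terminal disc.

\subsection{Forced response}

Let $\cB=\cA^{1/2}$ and $\phi_\pm=\int_0^te^{-is(\pm\cB-\omega)}\hat f\,ds$. In any crystal, Duhamel's formula gives
\[
\partial_t\hat p=\tfrac12e^{-i\omega t}(\phi_++\phi_-),\qquad
\cB\hat p=\tfrac i2e^{-i\omega t}(\phi_+-\phi_-).
\]
The term $\phi_-$ is bounded in time. So is the part of $\phi_+$ whose spectrum stays away from $\omega$. Let $\Pi(k)$ be the spectral projection of $\cB(k)$ onto a compact interval in $(0,\infty)$ with $\omega$ in its interior. Since $\|\nabla u\|=\|\cB u\|$,
\begin{equation}\label{res}
\cY=\tfrac12e^{-i\omega t}\big(\Pi\phi_+,\ i\nabla\cB^{-1}\Pi\phi_+\big)+O(1).
\end{equation}

In our crystal, $\cY$ is bounded outside any neighborhood of $k=0$. Near $0$, a short interval gives an analytic projection of rank $N$. Define
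\[
V=\Pi\tilde F,\qquad W=(2\omega)^{-1}(\cB+\omega)\Pi\tilde\cE .
\]
Both equal $\tilde\cE(0)$ at $k=0$. Hence both are isomorphisms onto the range of $\Pi$ near $0$, and $W=VM$ with $M=I+O(|k|)$.

Set $t_0=2\omega\nu$. Equation~\eqref{norm} gives $t_0(\cB-\omega)W=VS=WG$. Thus $W$ conjugates $e^{-isG}$ to a unitary group, which proves its boundedness. Also $\Pi\hat f=WM^{-1}e_1$, so $\Pi\phi_+=t_0Wa(k,t/t_0)$. Substitution in Eq.~\eqref{res} proves Proposition~\ref{P1}, with $\cW=\frac12t_0(W,i\nabla\cB^{-1}W)$ and $\cW(0)^*\cW(0)=\frac12t_0^2I$. \qed

\section{Origin of the anomalous scaling}\label{S4}

The mechanism is as follows. We create Bloch modes along a curve in the Brillouin zone, parametrized by a small number $Y$, with detuning of order $Y^c$. Their coupling to the source is concentrated within a distance $Y^m$ of the curve. They therefore form packets of length $Y^{-m}$, which are pumped resonantly until a time of order $Y^{-c}$. The length reached at time $t$ is $t^{m/c}$. Taking the curve to be a cusp allows constant injected power for every rational $c/m>1$.

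The shape of the packets is encoded in a \emph{template}. This is a pair $(\Lambda,g)$ of rational functions of one variable, of the following form.
\begin{itemize}
\item $\Lambda(u)=U(u)\Lambda_0U(u)^{-1}$, where $\Lambda_0$ is an invertible Hermitian matrix and the rational matrix $U(u)$ is unitary for real $u$.
\item $g$ is a nonzero vector function that has no real poles and vanishes at infinity.
\end{itemize}
Let $\psi(x,\tau)$ be the inverse Fourier transform in $u$ of
\[
\hat\psi(u,\tau)=\int_0^\tau e^{-is\Lambda(u)}g(u)\,ds .
\]
Expand in the eigenvalues $\lambda$ of $\Lambda_0$. Each term of $\hat\psi$ is $(1-e^{-i\tau\lambda})/i\lambda$ times a rational function that vanishes at infinity and has no real poles. Hence, for some $\rho>0$,
\begin{equation}\label{psib}
|\psi(x,\tau)|\lesssim\min(|\tau|,1)\,e^{-\rho|x|}.
\end{equation}
In particular $\mathcal N=\iint_{\R^2}\tau^{-2}|\psi|^2\,dx\,d\tau$ is finite and positive. Draw $(x,\tau)$ with density $|\psi|^2/\mathcal N\tau^2$, and define the random variable
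\begin{equation}\label{Xi}
\Xi=\pm\,x/|\tau|^{1/\alpha},
\end{equation}
with an independent fair sign.

\begin{proposition}\label{P2}
Let $\alpha>1$ be rational and $\omega>0$. Take finitely many templates with variables $\Xi_i$, vectors $z_i\in\R^2\setminus\{0\}$, and positive weights $\pi_i$ of sum one. Then Eq.~\eqref{limit} holds for some crystal and monopole, with $\mu=\sum_i\pi_i\operatorname{Law}(\Xi_iz_i)$.
\end{proposition}

\subsection{The Bloch matrix}

After multiplying the numerator and denominator of $\alpha$ by four, we can write
\begin{equation}\label{ints}
\alpha=c/m,\qquad c=m+2j+2,
\end{equation}
with integers $m\ge2$ and $j\ge1$.

Consider first one template and one vector $z$. Let $z^\perp$ be $z$ rotated by a right angle, and use the local coordinates
\[
X=z\cdot(\sin k_1,\sin k_2),\qquad Y=z^\perp\cdot(\sin k_1,\sin k_2).
\]
A rational matrix that vanishes at infinity has a state-space realization whose eigenvalues are its poles \cite{Kailath}. With $\Lambda_\infty=\Lambda(\infty)$, there are therefore constant matrices such that
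\[
\tfrac12\big(\Lambda(u)-\Lambda_\infty\big)=C(u-A)^{-1}B,\qquad g(u)=C(u-A)^{-1}b,
\]
where $A$ has no real eigenvalue. With scalars standing for multiples of the identity, define
\[
Q=\begin{pmatrix}X-Y^mA&-Y\\-Y^2&X-Y^mA\end{pmatrix},\quad
\tilde B=\begin{pmatrix}0\\B\end{pmatrix},\quad
\tilde b=\begin{pmatrix}b\\0\end{pmatrix},\quad
\tilde C=\begin{pmatrix}0&2C\end{pmatrix}.
\]
The basic block and its source vector are
\begin{equation}\label{block}
h_1=\begin{pmatrix}0&Q&Y^{c-j}\tilde B\\ Q^*&0&-Y^{m+j}\tilde C^*\\ Y^{c-j}\tilde B^*&-Y^{m+j}\tilde C&Y^c\Lambda_\infty\end{pmatrix},
\qquad v_1=\begin{pmatrix}\tilde b\\0\\0\end{pmatrix}.
\end{equation}

Form such a block for each template, once with $z_i$ and once with $-z_i$. To every block add its \emph{partner} $\overline{h_1(-k)}$, with source $\bar v_1$. Let $h_0$ and $v_0$ be the direct sums of all blocks and all sources. Set
\begin{equation}\label{full}
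h=\begin{pmatrix}h_0&d\\d&-h_0\end{pmatrix},\qquad v=\begin{pmatrix}v_0\\0\end{pmatrix},\qquad d=(2-\cos k_1-\cos k_2)^c .
\end{equation}
Then $h(0)=0$ and $h^2=\operatorname{diag}(h_0^2+d^2,\,h_0^2+d^2)$. It follows that $\|h^{-1}\|\lesssim|k|^{-2c}$.

Let $\Theta$ exchange each block with its partner and take complex conjugates. This antiunitary involution satisfies $\Theta h(k)\Theta=h(-k)$ and $\Theta v=v$. Scale all the functions $g_i$ by a common factor so that $|v|=1$. In an orthonormal basis of $\Theta$-fixed vectors that starts with $v$, the matrix $h$ is reciprocal and $v=e_1$. Proposition~\ref{P1} applies with $K=2c$, and we put $D=1/t_0$ and $T=Dt$.

\subsection{Uniform estimates}

By linearity, the amplitude in Eq.~\eqref{amp} is a sum over the sources of the blocks. Let $a_1$ be the term generated by $v_1$. Vectors of that block are regarded as vectors of $\C^N$.

Take $k$ small with $Y\neq0$, and let $Y^{1/2}=i|Y|^{1/2}$ when $Y<0$. Put $u_\pm=(X\mp Y^{3/2})/Y^m$ and $R_\pm=(u_\pm-A)^{-1}$. Direct multiplication verifies
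\[
Q^{-1}=\frac1{2Y^m}\begin{pmatrix}R_++R_-&Y^{-1/2}(R_+-R_-)\\Y^{1/2}(R_+-R_-)&R_++R_-\end{pmatrix}.
\]
Let $\iota$ be the inclusion of the third component in Eq.~\eqref{block}, and define
\[
y=\begin{pmatrix}0\\Q^{-1}\tilde b\\0\end{pmatrix},\qquad
J=\begin{pmatrix}Y^{m+j}(Q^*)^{-1}\tilde C^*\\-Y^{c-j}Q^{-1}\tilde B\\I\end{pmatrix}.
\]
These satisfy the exact identities
\begin{equation}\label{ident}
v_1=h_1y+\iota g_{\rm e},\qquad h_1J=\iota H,
\end{equation}
where
\[
g_{\rm e}=Y^{j+1/2}\big(g(u_+)-g(u_-)\big),\qquad
H=Y^c\big(\Lambda(u_+)+\Lambda(u_-)-\Lambda_\infty\big).
\]
The matrix $H$ is Hermitian, because $u_\pm$ are either real or complex conjugates.

For $Y>0$, both $u_\pm$ are real. At least one is large, since $|u_+-u_-|=2|Y|^{3/2-m}$. For $Y<0$ both are large. In either case $\|R_\pm\|\lesssim(1+|u_\pm|)^{-1}$, and $Y^{-c}H$ is close to a matrix unitarily equivalent to $\Lambda_0$. Consequently
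\begin{equation}\label{bounds}
\begin{aligned}
|y|&\lesssim\sum_\pm\frac1{|X\mp Y^{3/2}|+|Y|^m},\qquad&
|g_{\rm e}|&\lesssim\sum_\pm\frac{|Y|^{j+1/2}}{1+|u_\pm|},\\
\|J-\iota\|&\lesssim|Y|^{1/2},&\|H^{-1}\|&\lesssim|Y|^{-c}.
\end{aligned}
\end{equation}

Put $\zeta=i/T$. The matrix $\int_0^Te^{-isG}(G-\zeta)\,ds$ is uniformly bounded, so $|a_1|\lesssim|(S-\zeta M)^{-1}v_1|$. We also have
\[
\|(S-\zeta M)-(h-\zeta)\|\lesssim|k|(d+T^{-1}),\qquad\|(h-\zeta)^{-1}\|\lesssim(d+T^{-1})^{-1}.
\]
On a small $\cU$, a Neumann series and the formula for $h^2$ give
\[
|a_1|\lesssim|(h-\zeta)^{-1}v_1|\le|(h_1-\zeta)^{-1}v_1| .
\]
Now use Eq.~\eqref{ident}, which also gives $\iota g_{\rm e}=h_1JH^{-1}g_{\rm e}$. Since $\|(h_1-\zeta)^{-1}\|\le T$ and $\|(h_1-\zeta)^{-1}h_1\|\le1$, we obtain
\begin{equation}\label{dom}
|a_1|\lesssim\min(T,|y|)+|g_{\rm e}|\min(T,|Y|^{-c}).
\end{equation}

Two parts of this bound have squared $L^2$ norm $o(T)$. For the first term, Eq.~\eqref{bounds} gives $\int\min(T,|y|)^2dX\lesssim\min(T,|Y|^{-m})$, whose integral in $Y$ is $o(T)$. For the second term on $Y<0$, it gives
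\[
\int|g_{\rm e}|^2dX\lesssim|Y|^{2j+1+2m}\int\frac{dX}{X^2+|Y|^3}=\pi|Y|^{c-1}|Y|^{m-3/2}.
\]
The measures $T^{-1}|Y|^{c-1}\min(T,|Y|^{-c})^2dY$ have bounded mass and concentrate at $Y=0$. The remaining factor $|Y|^{m-3/2}$ therefore makes the total $o(T)$.

\subsection{Long-time response}

It remains to treat the two regions $Y>0$, $\pm X>0$. In each, introduce
\[
\kappa=T^{m/c}(X\mp Y^{3/2}),\qquad\eta=T^{1/c}Y .
\]
Fix $\kappa\in\R$ and $\eta>0$, and let $T\to\infty$. Then $u_\pm=\kappa/\eta^m=:u$ is fixed and $|u_\mp|\to\infty$. Hence
\[
TH\to\eta^c\Lambda(u),\qquad T^{(j+1/2)/c}g_{\rm e}\to\pm\eta^{j+1/2}g(u).
\]

Since $|k|=O(T^{-1/c})$, the matrix $S$ acts on vectors of the block as $h_1+O(T^{-2})$. The term $h_1y$ in Eq.~\eqref{ident} thus contributes $O(|y|)=O(T^{m/c})$ to $a_1$. This is negligible compared with $T^{1-(j+1/2)/c}$. Furthermore,
\[
GJ-JH=(M^{-1}\iota-J)H+O(T^{-2})=o(T^{-1}).
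\]
Duhamel's formula gives $e^{-isG}J=Je^{-isH}+o(1)$, uniformly for $0\le s\le T$. Since $J\to\iota$ and $M\to I$,
\begin{equation}\label{conv}
T^{(j+1/2)/c-1}a_1\to\pm\iota\Psi,\qquad
\Psi(\kappa,\eta)=\eta^{j+1/2-c}\,\hat\psi(\kappa\eta^{-m},\eta^c).
\end{equation}

The Jacobian $dk/d\kappa\,d\eta$ is comparable to $T^{-(m+1)/c}$, and is asymptotic to $|z|^{-2}T^{-(m+1)/c}$. By Eq.~\eqref{ints}, squared norms therefore scale as $T^{2-(m+2j+2)/c}=T$.

Extend the left side of Eq.~\eqref{conv} by zero outside its region. By Eq.~\eqref{dom}, it is bounded by a function whose $L^2$ norm tends to zero, plus a multiple of
\[
\frac{\eta^{j+1/2}\min(1,\eta^{-c})}{1+|\kappa|\eta^{-m}}\in L^2\big(\R\times(0,\infty)\big).
\]
Dominated convergence shows that Eq.~\eqref{conv} holds in $L^2$. In particular $a_1$ concentrates at $k=0$, and $\cW(k)$ may be replaced by $\cW(0)$ in Eq.~\eqref{red}.

We now evaluate Eq.~\eqref{pars} at $q=T^{-1/\alpha}\xi$, with $\xi\in\R^2$ fixed. The shift $k\mapsto k+q$ changes $Y$ by $O(T^{-m/c})$ and $Y^{3/2}$ by $o(T^{-m/c})$. In the variables $(\kappa,\eta)$ it converges locally uniformly to translation by $(z\cdot\xi,0)$. To pass to the limit, approximate $\Psi$ in $L^2$ by continuous functions with compact support in $\eta>0$.

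Cross terms between the two regions vanish, because their separation, of order $T^{-3/(2c)}$, is much larger than $|q|$. Cross terms between blocks vanish because their leading terms lie in orthogonal subspaces. After division by $T$, each region contributes a common constant times $|z|^{-2}$ times
\[
\iint\langle\Psi(\kappa+z\cdot\xi,\eta),\Psi(\kappa,\eta)\rangle\,d\kappa\,d\eta
=\frac{2\pi}c\int_0^\infty\!\!\int_\R e^{i(z\cdot\xi)x\tau^{-1/\alpha}}\frac{|\psi(x,\tau)|^2}{\tau^2}\,dx\,d\tau .
\]
Here we used Plancherel's theorem and $\tau=\eta^c$.

The partner block satisfies the complex conjugate of Eq.~\eqref{ident} at $-k$, so the same estimates apply. Its leading term is obtained by reversing the sign of $\Lambda$, conjugating, and reflecting $k$. The last two operations together preserve the energy in each cell. The partner therefore supplies the corresponding integral over $\tau<0$.

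The blocks with $z_i$ and $-z_i$ supply the two signs in Eq.~\eqref{Xi}. Thus $T^{-1}\sum_nE_ne^{iq\cdot n}$ converges to a positive constant times
\[
\sum_i|z_i|^{-2}\,\mathcal N_i\;\mathbb E\,e^{i\Xi_i\,z_i\cdot\xi}.
\]
Multiplying $g_i$ by a positive constant changes $\mathcal N_i$ but not $\Xi_i$, so the weights can be made proportional to $\pi_i$. The case $\xi=0$ and L\'evy's continuity theorem prove Proposition~\ref{P2}. \qed

\section{$\alpha$-stable profiles and the fractional model}\label{S5}

\subsection{Heavy tails}

The variable $\Xi$ has the even density
\[
\varphi_\Xi(x)=\frac1{2\mathcal N}\sum_\pm\int_\R|\tau|^{1/\alpha-2}\,\big|\psi(\pm|\tau|^{1/\alpha}x,\tau)\big|^2\,d\tau .
\]
Substitute $x'=|\tau|^{1/\alpha}|x|$. As $\tau\to0$, the ratio $\psi(\cdot,\tau)/\tau$ tends to the inverse Fourier transform $\check g$ of $g$. Equation~\eqref{psib} justifies dominated convergence, and gives
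\begin{equation}\label{tail}
\varphi_\Xi(x)\sim\frac{\beta_\Xi}{|x|^{1+\alpha}},\qquad
\beta_\Xi=\frac\alpha{\mathcal N}\int_\R|x'|^\alpha|\check g(x')|^2\,dx'>0 .
\end{equation}
The tail index thus equals the order of the spreading for every template.

For the scalar template $\Lambda=1$, $g=(u^2+\frac14)^{-1}$, we have $\check g=e^{-|x|/2}$. Then $|\psi|^2=2(1-\cos\tau)e^{-|x|}$ and $\mathcal N=4\pi$. The resulting variable $\Xi^0$ has the density in Eq.~\eqref{explicit}. Proposition~\ref{P2} with $z=(1,0)$ proves Theorem~\ref{T1}. \qed

\subsection{Approximation of the fractional diffusion profile}

We first reproduce the factor $\Upsilon^{1/\alpha}$ in $\mu_\alpha$.

\begin{lemma}\label{L2}
There is a sequence of templates with $\Xi\Rightarrow\Xi_\infty:=\pm\Upsilon^{1/\alpha}$ and $\beta_\Xi\to0$.
\end{lemma}

\begin{proof}
Let $n$ be even. Take the basis $e_s$ of $\C^n$, with $-n/2<s\le n/2$, and extend it by $e_{s+n}=-e_s$. The unitary shift $\mathcal Te_s=e_{s+1}$ satisfies $\mathcal T^n=-I$, so it has no eigenvalue $\pm1$. Write $\mathcal T=e^{-i\Lambda_0}$, where $\Lambda_0$ is Hermitian and invertible with spectrum in $(-\pi,\pi)$.

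Let $\chi(\tau)=\int_0^\tau e^{-is\Lambda_0}e_0\,ds$. The function $(i\lambda)^{-1}-(1-e^{-i\lambda})^{-1}$ is bounded on $[-\pi,\pi]$, and $|\chi'|=1$. With $l=\lfloor\tau\rfloor$ it follows that, uniformly in $n$,
\[
\chi(\tau)=(I-\mathcal T^l)(I-\mathcal T)^{-1}e_0+O(1).
\]
The leading term is, up to sign, a sum of $|l|$ consecutive basis vectors. Hence $|\chi(\tau)|^2\lesssim\min(\tau^2,|\tau|,n)$. For $1\le|\tau|\le n/4$, the sequence $|\chi_s(\tau)|^2$ is within $O(|\tau|^{1/2})$ in $\ell^1$ of the indicator of the integers between $0$ and $\tau$.

Put $x_s=|s|^{1/\alpha}$, and take the template
\[
g(u)=\frac{e_0}{u^2+\frac14},\qquad
U(u)=\operatorname{diag}_s\left(\frac{2n'-ix_su}{2n'+ix_su}\right)^{n'} .
\]
Since $Ue_0=e_0$, we have $\hat\psi=U(u)\chi(\tau)/(u^2+\frac14)$. Thus $\int|\psi|^2dx=2|\chi(\tau)|^2$ for every positive integer $n'$. The range $\log n\le|\tau|\le n/4$ contributes $(4+o(1))\log n$ to $\mathcal N$, and its complement contributes $O(\log\log n)$. Equation~\eqref{tail} gives $\beta_\Xi=O(1/\log n)$.

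For fixed $n$ and $n'\to\infty$, the entries of $U$ tend to $e^{-ix_su}$. The density of $(x,\tau)$ then converges in $L^1$ to
\[
\frac1{\mathcal N\tau^2}\sum_s|\chi_s(\tau)|^2e^{-|x-x_s|}.
\]
Under this law, as $n\to\infty$, the variable $|\tau|$ lies in $[\log n,n/4]$ with probability tending to one. The ratio $|s|/|\tau|$ becomes uniform on $[0,1]$, while $x-x_s$ has a fixed distribution. Therefore $x/|\tau|^{1/\alpha}\Rightarrow\Upsilon^{1/\alpha}$. Choosing $n'$ large enough for each $n$ completes the proof.
\end{proof}

We also need an elementary fact. Suppose that a real random variable $W$ has a density, and that $r_n\Rightarrow r$, where these variables are independent of $W$ and almost surely nonzero. Then $\operatorname{Law}(r_nW)\to\operatorname{Law}(rW)$ in total variation. To see this, couple the variables so that $r_n\to r$ almost surely, and use the continuity of dilations in $L^1$.

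To prove Theorem~\ref{T2}, start from $\mu_\alpha=\operatorname{Law}(\Xi_\infty Z)$ and make four changes. All factors are independent. Each change can be made arbitrarily small, both in the bounded-Lipschitz distance and in the $L^1$ distance of the first marginals.

\begin{enumerate}
\item Replace $Z$ by $Z^R$, which is $Z$ conditioned on $|Z|\le R$, with $R$ large.

\item Replace $\Xi_\infty$ by a variable $\Xi$ from Lemma~\ref{L2}, using the fact above with $W=Z^R_1$. Go far enough along the sequence that $\beta_\Xi R^\alpha<\beta_\alpha$.

\item Replace $Z^R$ by a finitely valued $Z'$ with $|Z'|\le R$ and $Z'_1\ne0$, using the fact with $W=\Xi$. The tail constant of the first marginal is now $\beta'=\beta_\Xi\,\mathbb E|Z_1'|^\alpha<\beta_\alpha$.

\item Mix in the law of $(r\Xi^0,0)$ with weight $(\beta_\alpha-\beta')/(\beta_{\Xi^0}r^\alpha-\beta')$. This weight tends to zero as $r\to\infty$, and it makes the tail constant exactly $\beta_\alpha$.
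\end{enumerate}

The resulting measure is a finite mixture of the kind realized in Proposition~\ref{P2}. This proves Theorem~\ref{T2}. \qed

\section{Admissible fractional orders}\label{S6}

We now prove Theorem~\ref{T3}. Finite propagation speed confines the energy to $|x|\le t+O(1)$, so $\gamma\le1$. For rationality we use two published results. Here ``subanalytic'' means globally subanalytic.

\emph{Integration} \cite{CLR,CM}. A convergent parameter integral of a subanalytic function is \emph{constructible}. That is, it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions.

\emph{Preparation} \cite{LR}, in the form of Sec.~2 of Ref.~\onlinecite{CM}. Given finitely many subanalytic functions of $(\sigma,q)$, their domain splits into finitely many subanalytic graphs over $\sigma$ and bands between such graphs. On each band, each function has the form
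\[
a_0(\sigma)|q-\vartheta(\sigma)|^{r_0}\;\mathsf u\big(a_1(\sigma)|q-\vartheta(\sigma)|^{r_1},\dots,a_l(\sigma)|q-\vartheta(\sigma)|^{r_l}\big).
\]
The functions $a_i$ and $\vartheta$ are subanalytic, and the $r_i$ are rational. The arguments of $\mathsf u$ are bounded, and $\mathsf u$ is analytic and nonvanishing on the closure of their range. Either $\vartheta\equiv0$, or $q/\vartheta$ lies between two positive constants on the band.

We also use the fact that a subanalytic function of one variable has a convergent Puiseux expansion at $0^+$.

\subsection{Laplace transform of the energy distribution}

Choose a coordinate, say the first, whose marginal $\mu_1$ is not $\delta_0$. Use the interval $[\omega/2,2\omega]$ in Eq.~\eqref{res}, and define $E_n^0$ and $E^0$ from the leading term there. Since $E\to\infty$, we have $\sum_n|E_n-E^0_n|=o(E)$, so the limit $\mu$ is unchanged. Put
\[
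\Phi(q,\sigma)=\int_0^\infty e^{-\sigma t}\sum_nE_n^0(t)\cos(qn_1)\,dt .
\]

Locally in $k$, the relevant eigenvalues and projections come from a finite analytic Hermitian matrix. They are semialgebraic functions of its entries, and finitely many such neighborhoods cover $\mathbb B$. Insert the spectral expansion in Eq.~\eqref{pars}. The time integral of each term is a rational function of $\sigma$ and two detunings, bounded by $2/\sigma^3$. Thus $\Phi$ is the integral in $k$ of a subanalytic function, and it is constructible on $[0,1)\times(0,1)$.

In particular, $\Phi(0,\sigma)$ is asymptotic to a positive multiple of $\sigma^{-b}|\log\sigma|^{l}$ as $\sigma\to0$. Here $b\ge1$ because $E^0\to\infty$. Consider the probability measures on $s>0$ proportional to $e^{-s}E^0(s/\sigma)\,ds$. Their Laplace transforms at $\lambda\ge0$ are
\[
\Phi(0,(1+\lambda)\sigma)/\Phi(0,\sigma)\to(1+\lambda)^{-b},
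\]
so they converge to a gamma law. The characteristic functions of the rescaled energy distributions converge locally uniformly. Hence, for each $\xi>0$,
\begin{equation}\label{ratio}
\frac{\Phi(\xi\sigma^\gamma,\sigma)}{\Phi(0,\sigma)}\to
\mathcal R(\xi)=\int_0^\infty\frac{s^{b-1}e^{-s}}{\Gamma(b)}\int\cos(\xi s^\gamma x)\,\mu_1(dx)\,ds .
\end{equation}
We have $\mathcal R(0^+)=1$. Since $\mu_1\ne\delta_0$, the function $\mathcal R$ is not identically one.

\subsection{Exclusion of irrational exponents}

Suppose that $\gamma$ is irrational, and prepare all the subanalytic functions that occur in $\Phi$. The nonzero boundaries of the bands have rational leading exponents. For small $\sigma$, one band therefore contains a wedge $\sigma^{\gamma_+}<q<\sigma^{\gamma_-}$, with rational $\gamma_-<\gamma<\gamma_+$. On this band $\vartheta\equiv0$, since $q$ is not comparable to a single function of $\sigma$ throughout the wedge.

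For a sufficiently divisible integer $d'$, put
\[
y_1=(q/\sigma^{\gamma_-})^{1/d'},\qquad y_2=(\sigma^{\gamma_+}/q)^{1/d'} .
\]
Each nonzero $a_i(\sigma)q^{r_i}$ is then a Laurent monomial in $(y_1,y_2)$ times an analytic function that is nonzero at the origin. For the arguments of $\mathsf u$, boundedness forces both exponents to be nonnegative. Each prepared function is therefore zero, or a Laurent monomial times an analytic function that is nonzero at the origin. It follows that near the origin $\Phi$ is a polynomial in $\log y_1$ and $\log y_2$. Its coefficients are convergent power series divided by a fixed monomial.

Along $q=\xi\sigma^\gamma$, both $y_1$ and $y_2$ tend to zero. Distinct monomials have distinct orders in $\sigma$, because $(\gamma-\gamma_-)/(\gamma_+-\gamma)$ is irrational. The expansion is not identically zero, by Eq.~\eqref{ratio}. A single monomial therefore dominates, and
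\[
\Phi(\xi\sigma^\gamma,\sigma)=\sigma^{b'}|\log\sigma|^{l'}\big(\xi^{r}\,\mathsf p(\log\xi)+o(1)\big).
\]
Here $\mathsf p$ is a nonzero polynomial, and $b',l',r$ do not depend on $\xi$.

Comparison with Eq.~\eqref{ratio} shows that $\mathcal R(\xi)$ is a constant multiple of $\xi^r\mathsf p(\log\xi)$. The condition $\mathcal R(0^+)=1$ then forces $r=0$ and $\mathsf p$ to be constant. Hence $\mathcal R\equiv1$, a contradiction. This proves Theorem~\ref{T3}. \qed

\section{Conclusions}

A lossless periodic array of hard scatterers can transport the energy of a monochromatic source with L\'evy scaling for all large times. The order $\alpha=c/m$ is set by two integers in the band structure and requires no fit. Every rational $\alpha>1$ occurs, and no irrational one does. For $1<\alpha<2$, the fractional diffusion equation can describe the planar energy distribution to any prescribed accuracy.

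The results have the following limits. The scaling exponent and the tail are exact, whereas agreement with the whole fractional profile holds up to a tolerance $\delta$, on which the crystal depends. The cells are intricate, and their geometry must be tuned exactly to the frequency. We make no claim of anomalous scaling for circular cylinders. The values $0.89$ and $0.57$ fitted in Ref.~\onlinecite{BSS} may describe a steady profile over a finite range. By Theorem~\ref{T3}, they cannot be the order of a long-time law of the form of Eq.~\eqref{frac}.

\appendix*
\section{The thin-duct limit}

We prove Lemma~\ref{L1} by the compactness method for thin graph-like domains \cite{KZ,RS}. Integrals are taken over one copy of each strip and disc. Let $\|u\|_\varepsilon^2=\varepsilon^{-1}\int(|\nabla u|^2+|u|^2)$, and allow $\operatorname{Re}k\in\mathbb B$ and $|\operatorname{Im}k|\le1$.

\emph{Compactness.} Take solutions of Eq.~\eqref{cell} with $\varepsilon\to0$ and $\|u\|_\varepsilon+|s|+|a|$ bounded. Pass to a subsequence along which $k,\theta,s,a$ converge. On each strip, the cross-sectional averages of $u$ are bounded in $H^1$. After an affine identification with the edge, a subsequence converges weakly in $H^1$ and uniformly to a function $u^0$. By the transverse Poincar\'e inequality, the deviation of $u$ from these averages contributes $O(\varepsilon^2)$ to $\varepsilon^{-1}\int|u|^2$.

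Consider a disc together with the adjoining pieces of strip of length $\varepsilon$. After dilation by $1/\varepsilon$, these sets are uniformly Lipschitz. By the Poincar\'e and trace inequalities, the disc average and the averages over the adjoining cross sections differ by $O(\|\nabla u\|_{L^2})=O(\varepsilon^{1/2})$. The contribution of such a set to $\varepsilon^{-1}\int|u|^2$ is $O(\varepsilon)$. Hence $u^0$ is continuous and quasiperiodic on the graph, takes the limiting values $a$ at the terminals, and satisfies
\begin{equation}\label{mass}
\varepsilon^{-1}\int|u|^2\to\sum w\int|u^0|^2 .
\end{equation}

Now use test functions that are constant near each vertex and depend only on arclength along the strips. Their Floquet factors are adjusted to the varying $k$. Such functions are dense in the quasiperiodic $H^1$ space of the graph. Passing to the limit in Eq.~\eqref{cell} shows that $u^0$ is the unique duct field of Sec.~\ref{S3}, and that the limiting vectors satisfy $s=(h+\theta)(k)a$.

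\emph{A priori estimate.} We claim that $\|u\|_\varepsilon+|s|\lesssim|a|$ for small $\varepsilon$, uniformly in $k$ and $\theta$. Otherwise there is a sequence with $\varepsilon\to0$, $\|u\|_\varepsilon+|s|=1$ and $a\to0$. By the previous step, $s\to0$ and $\varepsilon^{-1}\int|u|^2\to0$. Test Eq.~\eqref{cell} with $\phi=e^{2\operatorname{Im}k\cdot x}u\in H^1_{\bar k}$. Since $|F^*\phi|\lesssim\|\phi\|_\varepsilon\lesssim1$, this gives
\[
\varepsilon^{-1}\int|\nabla u|^2\lesssim\varepsilon^{-1}\int|u|^2+|s|\to0,
\]
a contradiction.

\emph{Existence and convergence.} Remove the factors $e^{ik\cdot x}$ from $u$ and $e^{i\bar k\cdot x}$ from $\phi$. Equation~\eqref{cell} becomes a problem on periodic functions, analytic in $k$. It is a compact perturbation of a coercive problem, so it is Fredholm of index zero. The a priori estimate gives existence, uniqueness and analyticity.

The compactness step, applied to arbitrary sequences of parameters, gives $S_\varepsilon\to h+\theta$ uniformly in $\theta$ and in complex $k$. Cauchy's estimates give convergence in $C^{K+1}(\mathbb B)$. Equation~\eqref{mass} gives the second limit of the lemma.

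\emph{Continuity in $\theta$.} For fixed $\varepsilon$, the boundary arcs and segments meet transversally. Domains with nearby widths are therefore related by periodic bi-Lipschitz maps that tend to the identity together with their first derivatives. After pulling back by these maps, the forms and terminal functionals in Eq.~\eqref{cell} are norm-continuous in $\theta$, uniformly in complex $k$. The same holds for the solutions and, by Cauchy's estimates, for their derivatives in $k$. \qed

\end{document}
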